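\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\definedterm}[1]{\emph{#1}}
\newcommand{\At}{\mathrm{At}_T}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\continuum}{2^{\aleph_0}}
\newcommand{\from}{\colon}
\newcommand{\ind}[1]{\mathrel{\perp_{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\pcl}{pcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}

\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\begin{abstract}
  We show that finitely ranked atomic classes with uncountable models have
  models of cardinality $\continuum$, and satisfy Morley's theorem when they
  are $\omega$-stable, whereas an $\aleph_1$-categorical atomic class of
  infinite rank need not have a model of cardinality $\aleph_3$.
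\end{abstract}

\title{Large atomic models and finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $T$ be a complete theory in a countable first-order language. A subset of a
model of $T$ is \definedterm{atomic} if each of its finite tuples has isolated
type, and the \definedterm{atomic class} $\At$ consists of the atomic models of
$T$. This class is \definedterm{$\kappa$-categorical} if it has exactly one
model of cardinality $\kappa$ up to isomorphism, and
\definedterm{$\omega$-stable} if, for countable $M \in \At$, only countably many
types over $M$ are realized by finite tuples $d$ for which $M \cup d$ is atomic.
Up to definitional expansion, atomic classes are the classes of models of
complete sentences of $L_{\omega_1, \omega}$ (see \cite[Chapter 6]{Baldwin}).

In \cite{Knight}, Knight found an atomic class whose largest models have
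cardinality $\aleph_1$. On the other hand, every $\aleph_1$-categorical atomic
class has a model of cardinality $\aleph_2$ by a theorem of Shelah
\cite{Shelah48}, and is $\omega$-stable if $\continuum < 2^{\aleph_1}$ by work
of Keisler and Shelah (see \cite[Theorem 18.16]{Baldwin}). Hart and Shelah
\cite{HS} showed that such a class need not be categorical in all uncountable
cardinals, but their examples do have arbitrarily large models.

Given a countable model $N \in \At$, the \definedterm{pseudo-closure} $\pcl(a)$
of a finite set $a \subseteq N$ is the intersection of the elementary submodels
containing it, and that of an infinite set is the union of those of its finite
subsets. For finite tuples $a$ and $d$, write $\rk(d/a) \ge n$ if there is a
chain $M_0 \preceq \cdots \preceq M_n = N$ such that $a \subseteq M_0$ and
$\pcl(M_i \cup d)$ meets $M_{i+1} \setminus M_i$ for all $i < n$. The class is
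\definedterm{finitely ranked} if $\rk(d/a)$ is always finite. This is the finite
part of a rank introduced by Baldwin, Laskowski, and Shelah (see
\cite[Proposition 3.6]{BLS:rank}). They call the class \definedterm{ranked} if
their rank is always an ordinal, and prove that this holds whenever there are
fewer than $2^{\aleph_1}$ models of cardinality $\aleph_1$.

In \cite[\S1]{BLS:stable}, the same authors asked whether every
$\aleph_1$-categorical atomic class has arbitrarily large models. In
\cite[\S1]{BLS:rank}, they left open whether every ranked class with an
uncountable model has one of cardinality $\continuum$. The latter was known when
pseudo-closure satisfies exchange (see \cite{BL}). We answer both questions, and
find that the answers turn on finiteness of rank:

\begin{introtheorem} \label{intro:continuum}
  Suppose that $\At$ is finitely ranked and has an uncountable model. Then it
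  has a model of cardinality $\continuum$.
\end{introtheorem}

\begin{introtheorem} \label{intro:morley}
  Suppose that $\At$ is finitely ranked, $\omega$-stable, and
  $\aleph_1$-categorical. Then it has arbitrarily large models, and is
  categorical in every uncountable cardinal.
\end{introtheorem}

\begin{introtheorem} \label{intro:example}
  There is a ranked, $\omega$-stable, $\aleph_1$-categorical atomic class with
  no model of cardinality greater than $\aleph_2$.
\end{introtheorem}

All three are theorems of ZFC. In particular, the statement that every
$\aleph_1$-categorical atomic class has a model of cardinality $\continuum$ is
equivalent to $\continuum \le \aleph_2$.

Our proof of Theorem \ref{intro:continuum} resembles the way in which Geschke, Greb\'ik, and Miller \cite{GGM},
building on \cite{KST}, turn an uncountable clique of a $G_\delta$ relation into
a Cantor clique. They draw finite configurations from a clique that is already
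at hand, so that the open requirements take care of themselves, single out those
that can be doubled indefinitely, and pass to a limit. Atomicity is also a
$G_\delta$ condition, and we draw our configurations from an atomic model. The
ones that can be doubled indefinitely are singled out by an identity between
ranks, which takes the place of the transfinite derivative in \cite{GGM}.
Doubling in all directions yields Theorem \ref{intro:continuum}, and doubling in
one direction drives the induction behind Theorem \ref{intro:morley}.

Several ideas are borrowed. The indexing of a model by finite subsets of
$2^\N$ is as in \cite{BL}. The comparison of a tuple with a copy lying in one
face of a cube of models comes from the proof, by Bays, Hart, Hyttinen,
Kes\"al\"a, and Kirby \cite{BHHKK}, that quasiminimal classes are excellent;
this is the closest precursor of Theorem \ref{intro:morley}. The example
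combines torsors like those of \cite{HS} with Kuratowski's free set theorem
\cite{Kuratowski}. Bounds of the latter kind also underlie the non-categorical
examples of \cite{BKL}.

In \S\ref{free}, we describe the configurations. In \S\ref{cantor}, we take
their limit to prove Theorem \ref{intro:continuum}. In \S\ref{stationary}, we
study types over a single model, and in \S\ref{excellence}, we pass to cubes of
models and prove Theorem \ref{intro:morley}. In \S\ref{example}, we prove
Theorem \ref{intro:example}. We close, in \S\ref{remarks}, with some comments on
the hypotheses.

\section{Free configurations} \label{free}

Until the end of \S\ref{excellence}, we assume that $\At$ is finitely ranked and
has an uncountable model. We work inside a large saturated model of $T$, and use
\definedterm{model} to mean atomic elementary submodel. Tuples are finite,
juxtaposition denotes concatenation or union, and $d \equiv_A e$ means that
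$\tp(d/A) = \tp(e/A)$. Recall that countable models are homogeneous and pairwise
isomorphic, and that every countable atomic set lies in one. Unless we say
otherwise, tuples are chosen within a countable model containing the sets under
discussion.

The value $\rk(d/a)$ depends only on $\tp(da)$, and not on the order or
repetition of entries. By \cite[Lemma 3.1 and Corollaries 3.7, 3.9, and
3.12]{BLS:rank}, it has the following properties:
\begin{enumerate}
  \item[(R1)] $\rk(d/a) = 0$ if and only if $d \subseteq \pcl(a)$.
  \item[(R2)] $\rk(d/ab) \le \rk(d/a)$.
  \item[(R3)] $\rk(de/a) = \rk(d/ae) + \rk(e/a)$.
  \item[(R4)] For all $a$, $b$, and $d$, there exists $b' \equiv_a b$ with
    $\rk(d/ab') = \rk(d/a)$.
\end{enumerate}
Set $\rk(d) = \rk(d/\emptyset)$. As there is an uncountable model, countable
models have proper elementary submodels, so some element has positive rank.

Let $\rk(d/A)$ denote the minimum of $\rk(d/a)$ over finite $a \subseteq A$, and
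note that (R2) and (R3) persist over infinite bases. We say that $A$ is
\definedterm{independent} of $B$ over $C$, or $A \ind{C} B$, if $\rk(d/BC) =
\rk(d/C)$ for all tuples $d \subseteq A$. When $A$ is a tuple, (R2) and (R3)
show that it is enough to check $d = A$. As
\[
  \rk(d/C) - \rk(d/Cb) = \rk(b/C) - \rk(b/Cd),
\]
independence is symmetric. It is also transitive, in that $A \ind{C} BD$ if and
only if $A \ind{C} B$ and $A \ind{BC} D$. We use these two rules without
comment. By \definedterm{extension}, we mean the consequence of (R4) that any
model containing tuples $a$, $b$, and $d$ contains some $d' \equiv_a d$ with $d'
\ind{a} b$.

Suppose that $X$ is a finite set. A \definedterm{downset} is a family of subsets
of $X$ that is closed under subsets, and a \definedterm{listing} of a downset is
an enumeration in which each set follows its proper subsets. A
\definedterm{configuration} on $X$ is a sequence $a = (a_s)_{s \subseteq X}$ of
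possibly empty tuples from a model. We also regard $a$ as a single tuple, write
$a_\calD$ for $(a_s)_{s \in \calD}$, and write $a_{\le s}$ and $a_{<s}$ when
$\calD$ consists of the subsets and proper subsets of $s$. The
\definedterm{weight} of $s$ is $w_a(s) = \rk(a_s / a_{<s})$, and $a$ is
\definedterm{free} if
\[
  \textstyle \rk(a) = \sum_{s \subseteq X} w_a(s).
\]
The \definedterm{restriction} of $a$ to a downset is obtained by emptying the
tuples outside of it. The \definedterm{projection} of $a$ to $Y \subseteq X$ is
the configuration on $Y$ whose tuple at $t$ is the concatenation of those $a_s$
for which $s \cap Y = t$.

\begin{proposition} \label{free:basic}
  Suppose that $a$ is a configuration on $X$.
  \begin{enumerate}
    \item The rank of $a$ is at most the sum of its weights. Given any listing
      of the subsets of $X$, equality holds if and only if each $a_s$ is
      independent of the earlier tuples over $a_{<s}$.
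    \item If $a$ is free, then $\rk(a_\calD) = \sum_{s \in \calD} w_a(s)$ and
      $a_\calD \ind{a_{\calD \cap \calE}} a_\calE$ for all downsets $\calD$ and
      $\calE$.
    \item If $a$ is free, then so are its restrictions and projections.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By (R3), $\rk(a)$ is the sum of the ranks of the tuples $a_s$ over the earlier
  tuples, so (1) follows from (R2). Every downset is an initial segment of a
  listing, which gives the first half of (2). Consequently, both $\rk(a_\calD /
  a_\calE)$ and $\rk(a_\calD / a_{\calD \cap \calE})$ equal $\sum_{s \in \calD
  \setminus \calE} w_a(s)$, which gives the second. The first half of (2) says
  that restrictions are free. For projections, apply the second half to the
  downsets $\{s \mid s \cap Y \subseteq t\}$ and $\{s \mid t \nsubseteq s\}$,
  where $t \subseteq Y$, and then use (1).
\end{proof}

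The next two facts allow us to add witnesses to free configurations and to
double them:

\begin{proposition} \label{free:witness}
  Suppose that $a$ is a free configuration on $X$, $s \subseteq X$, and $y
  \ind{a_{\le s}} a$. Then the result of appending $y$ to $a_s$ is free.
\end{proposition}

\begin{proof}
  Both $\rk(a)$ and $w_a(s)$ grow by $\rk(y / a_{\le s})$. If $s \subsetneq t$,
  then $y \ind{a_{<t}} a_t$, so $w_a(t)$ does not change. The remaining weights
  do not involve $a_s$.
\end{proof}

\begin{proposition} \label{free:glue}
  Suppose that $*$ and $\dagger$ are distinct points outside of $X$, that $a$
  and $b$ are free configurations on $X \cup \{*\}$ and $X \cup \{\dagger\}$
  with $a_{\le X} = b_{\le X}$, and that $a \ind{a_{\le X}} b$. Then the
  configuration on $X \cup \{*, \dagger\}$ that extends both, and is otherwise
  empty, is free.
\end{proposition}

\begin{proof}
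  Its rank is $\rk(a) + \rk(b) - \rk(a_{\le X})$. By Proposition
  \ref{free:basic}, so is the sum of its weights.
\end{proof}

Given configurations $a$ and $c$ on $X$, write $a \subseteq c$ if each entry of
$a_s$ is an entry of $c_s$, for all $s \subseteq X$. Write $a \le c$ if, in
addition, $c$ is free and $a_s \ind{a_{<s}} c_{<s}$ for all $s \subseteq X$.
Transitivity of independence shows that $\le$ is transitive. Let $[a, c]$ denote
the configuration on $X \cup \{*\}$ with $a_s$ at $s$ and $c_s$ at $s \cup
\{*\}$.

\begin{proposition} \label{free:pair}
  Suppose that $a \le c$. Then $[a, c]$ is free.
\end{proposition}

\begin{proof}
  The weights of $s$ and $s \cup \{*\}$ are $\rk(a_s / c_{<s})$ and $\rk(c_s /
  a_s c_{<s})$, whose sum is $w_c(s)$, and the rank of $[a, c]$ is that of $c$.
\end{proof}

\section{Models indexed by Cantor space} \label{cantor}

Theorem \ref{intro:continuum} is contained in the following:

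\begin{theorem}
  There are a model $M$ of cardinality $\continuum$ and an injection $\phi \from
  2^\N \to M$ such that $\tp(\phi(c_0), \ldots, \phi(c_k))$ is a locally
  constant function of distinct $c_0, \ldots, c_k \in 2^\N$, for all $k \in \N$.
\end{theorem}

\begin{proof}
  Fix a countable model $N$ and an enumeration $(\theta_k(y, z))_{k \in \N}$ of
  the formulas with a distinguished variable $y$, in which $\theta_0$ is $y =
  y$. A \definedterm{lift} is a function $\sigma \from 2^n \to 2^{n+1}$ sending
  each sequence to one of its extensions. We will construct free configurations
  $a^n$ on $2^n$, with entries in $N$, such that:
  \begin{enumerate}
    \item[(a)] For every lift $\sigma$, there are initial segments $b_s$ of the
      tuples $a^{n+1}_{\sigma(s)}$ for which $(b_s)_{s \subseteq 2^n} \equiv
      (a^n_s)_{s \subseteq 2^n}$.
    \item[(b)] For all $t \in 2^n$, the first entry of $a^n_{\{t\}}$ has
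      positive rank over $a^n_\emptyset$.
  \end{enumerate}
  Let $a^0_\emptyset$ be empty, and let the other tuple of $a^0$ consist of an
  element of positive rank.

  To \definedterm{double} a free configuration $a$ on $Z \cup \{t\}$ at $t
  \notin Z$, use extension to find $a' \equiv_{a_{\le Z}} a$ with $a'
  \ind{a_{\le Z}} a$, rename $t$ as $t^\frown 0$ in $a$ and as $t^\frown 1$ in
  $a'$, and apply Proposition \ref{free:glue}. Given $a^n$, double it at each
  point of $2^n$ in turn. This yields a free configuration $b$ on $2^{n+1}$ such
  that $(b_{\sigma(s)})_{s \subseteq 2^n} \equiv a^n$ for every lift $\sigma$.

  Now run through the finitely many triples $(k, s, e)$ for which $k \le n$, $s
  \subseteq 2^{n+1}$, $e \subseteq b_{\le s}$, and $\exists y \ \theta_k(y, e)$
  holds. For each, append a witness to the tuple at $s$, using extension to make
  it independent of the current configuration over the part indexed by subsets
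  of $s$. Proposition \ref{free:witness} shows that the resulting configuration
  $a^{n+1}$ is free. Condition (a) is clear, and (b) is preserved because each
  witness appended at $\emptyset$ is independent of the configuration over the
  tuple at $\emptyset$.

  Introduce variables $x_{F, i}$ for all finite $F \subseteq 2^\N$ and $i \in
  \N$, and set $F|n = \{c \upharpoonright n \mid c \in F\}$. Once restriction to
  $n$ is injective on $F$, the length of $a^n_{F|n}$ is strictly increasing, by
  (a) and our choice of $\theta_0$. So given pairs $(F_j, i_j)_{j < k}$, all
  sufficiently large $n$ have the property that restriction to $n$ is injective
  on $F = \bigcup_{j < k} F_j$ and the tuple $(a^n_{F_j|n}(i_j))_{j < k}$ is
  defined. By (a), its type is the same for all such $n$. Assign this type to
  $(x_{F_j, i_j})_{j < k}$. These assignments are coherent, so they are
  simultaneously realized by a set $M$, which is atomic because $N$ is.

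  If $\exists y \ \theta(y, (x_{F_j, i_j})_{j < k})$ holds, then a witness for
  the corresponding formula is appended to the tuple at $F|n$ for some large
  $n$, say in position $i$, in which case $x_{F, i}$ is a witness in $M$. The
  Tarski--Vaught test therefore shows that $M$ is a model.

  Set $\phi(c) = x_{\{c\}, 0}$. If $t, t' \in 2^n$ are distinct, then
  $a^n_{\{t\}} \ind{a^n_\emptyset} a^n_{\{t'\}}$, so their first entries differ
  by (b). Thus $\phi$ is injective and $|M| = \continuum$. Local constancy is
  immediate from the definition of the types.
\end{proof}

\section{Stationary types} \label{stationary}

Here and in \S\ref{excellence}, we also assume that $\At$ is $\omega$-stable and
$\aleph_1$-categorical.

We say that $\tp(d/a)$ is \definedterm{stationary over} a tuple $c$ if $d_0
\equiv_{ac} d_1$ whenever $d_i \equiv_a d$ and $d_i \ind{a} c$ for both $i < 2$,
and \definedterm{stationary} if it is stationary over every tuple. The former
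depends only on $\tp(da)$ and $\tp(ca)$, and extension shows that it passes to
subtuples of $c$ and of $d$. Note also that if $\tp(d/a)$ is stationary and $d
\ind{a} b$, then $\tp(d/ab)$ is stationary.

\begin{proposition} \label{stationary:dense}
  Suppose that $a$ and $d$ are tuples. Then there is a tuple $m \supseteq a$
  such that $d \ind{a} m$ and $\tp(d/m)$ is stationary.
\end{proposition}

\begin{proof}
  Fix a countable model $N \supseteq ad$, and consider the types $\tp(d'/m)$ for
  which $d', m \subseteq N$, $a \subseteq m$, $d' \equiv_a d$, and $d' \ind{a}
  m$. If the proposition fails, then none of these is stationary, so each has
  two contradictory extensions of the same form. By extension, their domains can
  be made to include any given element of $N$. We thereby obtain a binary tree
  of types whose branches yield a Cantor set of types over $N$, each realized in
  an atomic set containing $N$. This contradicts $\omega$-stability.
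\end{proof}

The comparison of filtrations in the next proof follows the treatment of
constrained pairs in \cite[\S2.3]{BLS:stable}.

\begin{proposition} \label{stationary:model}
  Suppose that $M$ is a countable model and $Md$ is atomic. Then there is a
  tuple $a \subseteq M$ such that $d \ind{a} M$ and $\tp(d/a)$ is stationary.
\end{proposition}

\begin{proof}
  Call a pair $M \preceq M'$ of countable models \definedterm{steady} if the
  conclusion holds for all $d \subseteq M'$.

  To see that there is a proper steady pair, we construct increasing sequences
  of tuples $a_k \subseteq b_k$ such that $a_0$ is empty, $\rk(b_0) > 0$, $b_k
  \ind{a_k} a_{k+1}$, and $\tp(b_k / a_{k+1})$ is stationary. Proposition
  \ref{stationary:dense} provides $a_{k+1}$, and extension allows us to include
  in it a witness to any given consistent formula over $a_k$. Let $b_{k+1}$
  consist of $a_{k+1} b_k$ and a witness to any given consistent formula over
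  $b_k$. With suitable bookkeeping, $M = \bigcup_k a_k$ and $M' = \bigcup_k b_k$
  are models. As $b_k \ind{a_k} M$ for all $k$, the pair is steady and $b_0
  \nsubseteq M$.

  To see that steadiness is transitive, suppose that $M \preceq M'$ and $M'
  \preceq M''$ are steady and $d \subseteq M''$. Fix $b \subseteq M'$ witnessing
  the conclusion for $d$ over $M'$, and $a \subseteq M$ witnessing it for $b$
  over $M$. Then $bd \ind{a} M$. If $b_i d_i \equiv_a bd$ and $b_i d_i \ind{a}
  c$ for $i < 2$, then $b_0 \equiv_{ac} b_1$, so we can assume that $b_0 = b_1$.
  But then $d_i \ind{b_0} ac$, so $d_0 \equiv_{a b_0 c} d_1$. Hence $\tp(bd/a)$
  is stationary, and so is $\tp(d/a)$.

  As countable models are isomorphic, there is a continuous strictly increasing
  chain $(M_\alpha)_{\alpha < \omega_1}$ of countable models whose consecutive
  pairs are steady, and induction shows that all of its pairs are steady. If the
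  proposition fails, then there is also such a chain $(M'_\alpha)_{\alpha <
  \omega_1}$ in which no consecutive pair is steady. Categoricity yields an
  isomorphism of their unions. It must send $M_\alpha$ onto $M'_\alpha$ for some
  $\alpha < \omega_1$, a contradiction.
\end{proof}

We will use a substitute for equality of strong types. Write $x \approx_b y$ if
$x \equiv_{bc} y$ for all tuples $c$ such that $c \ind{b} xy$. Whether this
holds depends only on $\tp(bxy)$.

\begin{proposition} \label{stationary:strong}
  Suppose that $b$ is a tuple. Then $\approx_b$ is an equivalence relation.
  Moreover, if $b \subseteq m$, $x \equiv_m y$, and $\tp(x/m)$ is stationary,
  then $x \approx_b y$.
\end{proposition}

\begin{proof}
  Suppose that $x \approx_b y \approx_b z$ and $c \ind{b} xz$. After replacing
  $c$ with a conjugate over $bxz$, we have $c \ind{b} xyz$, so $x \equiv_{bc} y
  \equiv_{bc} z$. For the second claim, suppose that $c \ind{b} xy$. After
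  replacing $c$ with a conjugate over $bxy$, we have $c \ind{b} mxy$, so $x
  \ind{m} c$ and $y \ind{m} c$, thus $x \equiv_{mc} y$.
\end{proof}

\section{Excellence} \label{excellence}

Given an increasing family $(M_s)_{s \in \calD}$ of countable models indexed by
a downset, set $M_\calE = \bigcup_{s \in \calE} M_s$ and $M_{<s} = \bigcup_{t
\subsetneq s} M_t$. The family is a \definedterm{system} if $M_\calD$ is atomic
and, for some listing of $\calD$, each $M_s$ is independent of the earlier
models over $M_{<s}$. A configuration $a$ is \definedterm{in} the system if $a_s
\subseteq M_s$ for $s \in \calD$ and $a_s$ is empty otherwise. It is
\definedterm{closed} if, in addition, $a_s \ind{a_{<s}} M_{<s}$ for all $s \in
\calD$.

\begin{proposition} \label{excellence:closed}
  Suppose that $(M_s)_{s \in \calD}$ is a system. Then every configuration in it
  is contained in a closed one, closed configurations are free, and $M_\calE
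  \ind{M_{\calE \cap \calF}} M_\calF$ for all downsets $\calE, \calF \subseteq
  \calD$.
\end{proposition}

\begin{proof}
  To close up $a$, go through $\calD$ in order of decreasing cardinality.
  Whenever the condition at $s$ fails, fix a finite subset of $M_{<s}$ over
  which $a_s$ has least rank, and distribute it among the tuples at the proper
  subsets of $s$. This does not harm the conditions already secured. Closed
  configurations are free by part (1) of Proposition \ref{free:basic}.

  Given $x \subseteq M_\calE$, fix a closed configuration $a$ such that $x
  \subseteq a_\calE$ and $\rk(x / a_\calF) = \rk(x / M_\calF)$. Then $\rk(x /
  M_\calF) = \rk(x / a_{\calE \cap \calF}) \ge \rk(x / M_{\calE \cap \calF})$,
  which gives the last claim.
\end{proof}

It follows that restrictions of systems to downsets are systems, and that $a \le
c$ whenever $a \subseteq c$ are configurations in a system, $a$ is closed, and
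$c$ is free.

A \definedterm{boundary} on $X$ is a configuration whose tuple at $X$ is empty.
A boundary $a$ \definedterm{controls} a tuple $d$ if $\tp(d/a)$ is stationary
over every boundary $c \ge a$. We say that $n \ge 1$ is \definedterm{good} if,
whenever $|X| = n$, $(M_s)_{s \subsetneq X}$ is a system, and $M_{<X} d$ is
atomic, there is a closed configuration $a$ that controls $d$ and satisfies $d
\ind{a} M_{<X}$. Note that $\tp(d/a)$ is then stationary over every tuple from
$M_{<X}$.

The following is modeled on the Tarski--Vaught property of stable systems (see
\cite[Chapter XII, \S2]{Shelah:book}):

\begin{proposition} \label{excellence:push}
  Suppose that $(M_s)_{s \in \calD}$ is a system, $|t|$ is good for all
  non-empty $t \in \calD$, $a$ is a configuration in the system, and $Y
  \subseteq X$. Then there exists $a' \equiv a$ such that $a'_s \subseteq M_{s
  \cap Y}$ for all $s \in \calD$, and $a'_s = a_s$ for all $s \subseteq Y$.
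\end{proposition}

\begin{proof}
  We proceed by induction on $|\calD|$, for all $Y$ simultaneously. We can
  assume that there is a maximal set $t \in \calD$ with $t \nsubseteq Y$, since
  otherwise $a' = a$ works. Set $\calE = \calD \setminus \{t\}$. As $|t|$ is
  good, there exists $q \subseteq M_{<t}$ such that $a_t \ind{q} M_{<t}$ and
  $\tp(a_t/q)$ is stationary over every tuple from $M_{<t}$. By enlarging
  $a_{<t}$, we can assume that $q \subseteq a_{<t}$. Note that $a_t \ind{q}
  a_\calE$. The induction hypothesis for $\calE$ and $t$ yields a conjugate of
  $a_\calE$ over $q$ within $M_{<t}$, so $\tp(a_t/q)$ is stationary over
  $a_\calE$.

  Now apply the induction hypothesis to $\calE$ and $Y$ to obtain $a'_\calE$,
  and let $q' \subseteq M_{t \cap Y}$ be the subtuple corresponding to $q$. Fix
  a tuple $m$ with $q' \subseteq m \subseteq M_{t \cap Y}$ and $a'_\calE \ind{m}
  M_{t \cap Y}$, as well as $a'_t \subseteq M_{t \cap Y}$ with $q' a'_t \equiv q
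  a_t$ and $a'_t \ind{q'} m$. Then $a'_t \ind{q'} a'_\calE$, so $a' \equiv a$ by
  stationarity.
\end{proof}

\begin{theorem} \label{excellence:good}
  Every positive integer is good.
\end{theorem}

\begin{proof}
  Proposition \ref{stationary:model} says that $1$ is good. Suppose that $|X|
  \ge 2$, all positive integers below $|X|$ are good, $(M_s)_{s \subsetneq X}$
  is a system, and $M_{<X} d$ is atomic. Fix $\ell \in X$, set $Y = X \setminus
  \{\ell\}$, and abbreviate $t \cup \{\ell\}$ by $t\ell$.

  Fix a closed configuration $a$ with $d \ind{a} M_{<X}$. Apply Proposition
  \ref{stationary:model} to $M_Y$ and $ad$, append the resulting tuple to $a_Y$,
  and close up. As this changes only $a_{\le Y}$, we can assume that $\tp(ad /
  a_{\le Y})$ is stationary. Let $a'$ be given by Proposition
  \ref{excellence:push}. As $a' \subseteq M_Y$, there exists $e \subseteq M_Y$
  for which
  \[
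    a' e \equiv_{a_{\le Y}} ad.
  \]

  The family $(M_{t\ell})_{t \subsetneq Y}$ is a system, by Proposition
  \ref{excellence:closed}. As $|Y|$ is good, it has a closed configuration $q$
  that controls $a_Y d e$, and over which $a_Y d e$ is independent of
  $\bigcup_{t \subsetneq Y} M_{t\ell}$. Fix a closed configuration $a^+
  \supseteq a$ in the original system such that $e \subseteq a^+_Y$, and such
  that $a'_{t\ell} \subseteq a^+_t$ and $q_t \subseteq a^+_{t\ell}$ for all $t
  \subsetneq Y$. Then $a \le a^+$, and it suffices to show that $a^+$ controls
  $d$.

  Suppose that $c' \ge a^+$ is a boundary, and that $d_i \equiv_{a^+} d$ and
  $d_i \ind{a^+} c'$ for $i < 2$. Then $d_i \ind{a} c'$. By replacing $d_1$ with
  a conjugate over $c'$, we can assume that $d_1 \ind{c'} d_0$, so $d_0 d_1
  \ind{a} c'$. Extension now yields $c'' \equiv_{a d_0 d_1} c'$ such that
  \begin{equation} \label{excellence:independent}
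    c'' \ind{a} a^+ d_0 d_1.
  \end{equation}
  Then $a \le c''$, and we need only show that $d_0 \equiv_{c''} d_1$.

  Let $c$ be the boundary obtained from $c''$ by replacing $c''_Y$ with $a_Y$,
  and set $b = c_{\le Y}$. As $c''_Y$ is independent of the other tuples of
  $c''$ over $c''_{<Y}$, it follows that $a \le c$ and $c''_Y \ind{b} c$. By
  (\ref{excellence:independent}), the latter improves to $c''_Y \ind{b} c d_0
  d_1$. It is therefore enough to prove that
  \begin{equation} \label{excellence:goal}
    c d_0 \approx_b c d_1.
  \end{equation}
  We do so by doubling $c$ in the direction $\ell$, with the second copy
  anchored at $a'e$.

  \begin{lemma} \label{excellence:copy}
    There is a boundary $g$ on $X$ such that $a c d_0 \equiv_b a' g e$, $c d_0
    \approx_b g e$, and $g \ind{a' b e} a^+ c d_0 d_1$.
  \end{lemma}

  \begin{proof}
    Freeness of $[a, c]$ gives $b \ind{a_{\le Y}} a$, so $b \ind{a_{\le Y}} a^+
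    d_0$ by (\ref{excellence:independent}). Proposition \ref{stationary:dense}
    and extension yield $m \supseteq b$ such that $\tp(c d_0 / m)$ is stationary
    and $m \ind{b} a^+ c d_0$. Then $m \ind{a_{\le Y}} a^+ d_0$. As $a d_0$ and
    $a' e$ are contained in $a^+ d_0$ and realize the stationary type $\tp(ad /
    a_{\le Y})$, it follows that $a d_0 \equiv_m a' e$.

    Fix $g$ such that $a c d_0 \equiv_m a' g e$ and $g \ind{a' m e} a^+ c d_0
    d_1$. Proposition \ref{stationary:strong} gives $c d_0 \approx_b g e$.
    Moreover, $a' g e \ind{b} m$, so $g \ind{a' b e} m$, and the last assertion
    follows.
  \end{proof}

  Note that $g_s = c_s$ for all $s \subseteq Y$. Define a configuration $h$ on
  $X \cup \{*, \dagger\}$ by setting
  \[
    h_s = a_s, \quad h_{s \cup \{*\}} = a^+_s, \quad
    h_{s \cup \{\dagger\}} = c_s, \quad
    h_{t \cup \{*, \dagger\}} = g_{t\ell}
  \]
  for all $s \subseteq X$ and $t \subsetneq Y$, and leaving the other tuples
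  empty.

  \begin{lemma}
    The configuration $h$ is free.
  \end{lemma}

  \begin{proof}
    As $a^+ \ind{a} c$, Propositions \ref{free:glue} and \ref{free:pair} show
    that the weights of the sets not containing both $*$ and $\dagger$ add up to
    $\rk(a^+ c)$. If $t \subsetneq Y$, then $a'_{t\ell}$ and $g_{<t\ell}$ occur
    in $h$ at proper subsets of $t \cup \{*, \dagger\}$, so
    \[
      w_h(t \cup \{*, \dagger\})
        \le \rk(g_{t\ell} / a'_{t\ell} g_{<t\ell})
        = \rk(c_{t\ell} / a_{t\ell} c_{<t\ell}).
    \]
    The right-hand side is the weight of $t\ell \cup \{*\}$ in $[a, c]$. By
    Proposition \ref{free:basic}, the sum of these weights is $\rk(c / ab)$. But
    Lemma \ref{excellence:copy} and (\ref{excellence:independent}) give
    \[
      \rk(g / a^+ c) = \rk(g / a' b e) = \rk(c / a b d_0) = \rk(c / ab).
    \]
    So the sum of the weights of $h$ is at most $\rk(a^+ c g) = \rk(h)$, and
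    Proposition \ref{free:basic} supplies the reverse inequality.
  \end{proof}

  Let $f$ be the projection to $Y$ of the restriction of $h$ to $\{s \mid Y
  \nsubseteq s\}$, and obtain $p$ from $a^+$ in the same way. These are free
  boundaries on $Y$. Up to repetition, $p_t = a^+_t a^+_{t\ell}$ and $f_t = p_t
  c_t c_{t\ell} g_{t\ell}$ for all $t \subsetneq Y$. As $q$ is closed, we have
  $q \le p$. Applying Proposition \ref{free:basic} to $h$ and the downsets $\{s
  \mid \dagger \notin s \text{ and } s \cap Y \subseteq t\}$ and $\{s \mid s
  \cap Y \subsetneq t\}$ gives $p \le f$. Applying it to $\{s \mid \dagger
  \notin s\}$ and $\{s \mid Y \nsubseteq s\}$ gives $a^+ \ind{p} f$.

  By (\ref{excellence:independent}) and Lemma \ref{excellence:copy}, we also
  have $cg \ind{a^+} d_0 d_1$, so $a^+ d_i \ind{p} f$ for $i < 2$. The tuples
  $a_Y d_i e$ are conjugate to $a_Y d e$ over $a^+$, so they are independent of
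  $p$ over $q$, and hence of $f$ over $q$. As $q \le f$ and $q$ controls $a_Y d
  e$, it follows that $a_Y d_0 e \equiv_f a_Y d_1 e$.

  Every entry of $c$ or $g$ lies in $a_Y f$, so $d_0 \equiv_{cge} d_1$. Since $c
  d_0 \approx_b g e$ and $b \subseteq c$, we conclude that $c d_1 \approx_b g
  e$, and (\ref{excellence:goal}) follows from Proposition
  \ref{stationary:strong}.
\end{proof}

A type $\tp(d/B)$ \definedterm{splits} over $a \subseteq B$ if there are tuples
$c, c' \subseteq B$ such that $c \equiv_a c'$ but $c \not\equiv_{ad} c'$. An
increasing family $(M_s)_{s \subsetneq X}$ of countable models is
\definedterm{non-splitting} if, for all $s \subsetneq X$ and $d \subseteq M_s$,
there is a finite subset of $M_{<s}$ over which $\tp(d / \bigcup_{t \nsupseteq
s} M_t)$ does not split. An $\omega$-stable atomic class is
\definedterm{excellent} if there is a primary (that is, constructible) model
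over the union of each such family with $|X| \ge 2$. Some accounts place further
requirements on the families, which only leaves fewer cases to check. We need
the following result of Shelah, which is proved in ZFC (see \cite{Shelah87}, or
the expositions in \cite{Baldwin} and \cite{Lessmann}):

\begin{theorem}[Shelah]
  Suppose that an atomic class is excellent and has an uncountable model. Then
  it has arbitrarily large models, and if it is categorical in one uncountable
  cardinal, then it is categorical in all of them.
\end{theorem}

Theorem \ref{intro:morley} therefore reduces to the following:

\begin{theorem}
  The class $\At$ is excellent.
\end{theorem}

\begin{proof}
  Suppose that $(M_s)_{s \subsetneq X}$ is non-splitting. We first show that it
  is a system, by induction along a listing. Suppose that the family indexed by
  the set $\calD$ of predecessors of $t \neq \emptyset$ is a system, $d
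  \subseteq M_t$, and $c \subseteq M_\calD$. Fix $a \subseteq M_{<t}$ such that
  $d \ind{a} M_{<t}$ and $\tp(d / M_\calD)$ does not split over $a$. By
  Proposition \ref{excellence:push} and Theorem \ref{excellence:good}, there
  exists $c' \subseteq M_{<t}$ with $c' \equiv_a c$. Then $acd \equiv ac'd$, so
  $\tp(acd)$ is isolated and $d \ind{a} c$. Hence $M_\calD \cup M_t$ is atomic
  and $M_t \ind{M_{<t}} M_\calD$.

  Set $A = M_{<X}$, fix a countable model $N \supseteq A$, and suppose that
  $\theta(x, b)$ is a consistent formula over $A$. Among its realizations $d
  \subseteq N$, fix one minimizing $\rk(d/A)$. By Theorem \ref{excellence:good},
  there exists $a \subseteq A$ such that $d \ind{a} A$ and $\tp(d/a)$ is
  stationary over every tuple from $A$. If $d' \subseteq N$ and $d' \equiv_{ab}
  d$, then
  \[
    \rk(d'/A) \ge \rk(d/A) = \rk(d/a) = \rk(d'/a),
  \]
  so $d' \ind{a} A$, thus $d' \equiv_A d$. As $N$ is a model containing $A$, any
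  formula isolating $\tp(d/ab)$ therefore isolates $\tp(d/A)$. So the isolated
  types over the countable set $A$ are dense, and there is a primary model over
  $A$.
\end{proof}

\section{Infinite rank} \label{example}

We now drop our standing assumptions. All sums in this section are in $\Z / 2\Z$.
Given an infinite set $I$, let $[I]^j$ denote the set of its $j$-element
subsets. For $s \in [I]^j$, let $G_s$ be the group of finitely supported
functions from $\{u \in [I]^4 \mid s \subseteq u\}$ to $\Z / 2\Z$, and set
$C^j(I) = \prod_{s \in [I]^j} G_s$. For $j \in \{2, 3\}$, define $\delta \from
C^j(I) \to C^{j+1}(I)$ by
\[
  \textstyle (\delta f)_t(u) = \sum_{s \in [t]^j} f_s(u).
\]
We identify $C^4(I)$ with the group of all functions from $[I]^4$ to $\Z / 2\Z$.

The first fact that we need is a form of Kuratowski's theorem
\cite{Kuratowski}:

\begin{proposition} \label{example:existence}
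  There exists $f \in C^3(I)$ with $\delta f = 1$ if and only if $|I| \le
  \aleph_2$.
\end{proposition}

\begin{proof}
  Suppose that $I \subseteq \omega_2$. For each $\beta < \omega_2$, fix a
  well-order $<_\beta$ of $\beta$ of type at most $\omega_1$, and for each
  $\gamma < \beta$, fix an injection $e_{\beta, \gamma}$ of the set of
  $<_\beta$-predecessors of $\gamma$ into $\N$. Given $u \in [I]^4$, let $\beta$
  be its largest point and $\gamma$ the $<_\beta$-largest of the others. Obtain
  $\tau(u)$ from $u$ by deleting whichever of the remaining two points has the
  smaller image under $e_{\beta, \gamma}$. As $\tau$ is finite-to-one, we can
  define $f \in C^3(I)$ by setting $f_t(u) = 1$ if and only if $t = \tau(u)$,
  and then $\delta f = 1$.

  Suppose now that $|I| \ge \aleph_3$ and $f \in C^3(I)$. Let $F(t)$ be the
  finite set $\bigcup \{u \mid f_t(u) = 1\}$, and fix disjoint sets $A_i
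  \subseteq I$ of cardinality $\aleph_i$ for $i < 4$. For $i = 3, 2, 1, 0$ in
  turn, choose $x_i \in A_i$ outside of $F(t)$ for every triple $t \subseteq
  \bigcup_{j < i} A_j \cup \{x_j \mid j > i\}$. If $u = \{x_0, x_1, x_2, x_3\}$,
  then $f_t(u) = 0$ for all $t \in [u]^3$, so $\delta f \neq 1$.
\end{proof}

The second is in the spirit of Goblot's vanishing theorem for derived limits
\cite{Goblot}:

\begin{proposition} \label{example:uniqueness}
  Suppose that $|I| \le \aleph_1$, $f \in C^3(I)$, and $\delta f = 0$. Then
  there exists $g \in C^2(I)$ with $\delta g = f$.
\end{proposition}

\begin{proof}
  Write $I$ as the union of a continuous non-decreasing sequence
  $(I_\alpha)_{\alpha < \omega_1}$ of countable sets such that $I_0 =
  \emptyset$, and such that $u \subseteq I_\alpha$ whenever $t \in [I_\alpha]^3$
  and $f_t(u) = 1$. Fix linear orders $\le_\alpha$ of the sets $I_{\alpha + 1}$
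  in which every point has finitely many predecessors. The \definedterm{level}
  of a non-empty finite subset of $I$ is the least $\alpha$ for which it lies in
  $I_{\alpha + 1}$.

  Given $u \in [I]^4$ of level $\alpha$, call a point of $u$ \definedterm{old}
  if it is in $I_\alpha$, and \definedterm{new} otherwise. Let $x$ be the
  $\le_\alpha$-least new point, and $v$ the $\le_\alpha$-least old point if
  there is one. For $s \in [u]^2$, set $k(s) = f_{s \cup \{x\}}(u)$ if $x \notin
  s$, and $k(s) = 0$ otherwise. Then $\sum_{s \in [t]^2} k(s) = f_t(u)$ for all
  $t \in [u]^3$; this is immediate if $x \in t$, and follows from $\delta f = 0$
  if $x \notin t$. For $y \in u$, set $h(y) = k(\{v, y\})$ if $y$ is old and $y
  \neq v$, and $h(y) = 0$ otherwise. Define
  \[
    g_{\{y, z\}}(u) = k(\{y, z\}) + h(y) + h(z).
  \]
  Then $\sum_{s \in [t]^2} g_s(u) = f_t(u)$ as well. Moreover, $g_s(u) = 0$
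  whenever both points of $s$ are old. Indeed, this is clear if $v \in s$, and
  otherwise $g_s(u) = f_{s \cup \{v\}}(u)$, which vanishes because $u \nsubseteq
  I_\alpha$.

  It remains to check that each $g_s$ has finite support. Let $\alpha$ be the
  level of $s$, and let $K$ be the finite set of points that are $\le_\alpha$
  some point of $s$. If $g_s(u) = 1$, then $s$ contains a new point of $u$, so
  $u$ has level $\alpha$ and $x \in K$. If $s$ contains an old point, then $v
  \in K$ too. One of the three terms defining $g_s(u)$ is non-zero, so $f_t(u) =
  1$ for some $t \in [K]^3$. Only finitely many sets $u$ have this property.
\end{proof}

\begin{theorem} \label{example:sentence}
  There is a sentence of $L_{\omega_1, \omega}$ that is categorical in
  $\aleph_0$ and $\aleph_1$, and has a model of cardinality $\kappa$ if and only
  if $\aleph_0 \le \kappa \le \aleph_2$.
\end{theorem}

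\begin{proof}
  Consider the structures consisting of an infinite set $I$, pairwise disjoint
  non-empty sets $P_s$ for $s \in [I]^2$, a free transitive action of $G_s$ on
  each $P_s$, and functions $\partial_t \from \prod_{s \in [t]^2} P_s \to G_t$
  for $t \in [I]^3$, such that the following hold whenever $u \in [I]^4$, $x_s
  \in P_s$, and $g_s \in G_s$:
  \begin{enumerate}
    \item[(a)] $\partial_t((x_s + g_s)_{s \in [t]^2})(u) = \partial_t((x_s)_{s
      \in [t]^2})(u) + \sum_{s \in [t]^2} g_s(u)$ for all $t \in [u]^3$.
    \item[(b)] $\sum_{t \in [u]^3} \partial_t((x_s)_{s \in [t]^2})(u) = 1$.
  \end{enumerate}
  We take the universe to be the disjoint union of $I$ and the sets $P_s$. The
  language has a predicate for $I$ and three further relations, in which finite
  subsets of $I$ are represented by their enumerations. They express that $x \in
  P_s$, that the characteristic function of $\{u\}$ sends $x$ to $y$, and that
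  $\partial_t(x, y, z)(u) = 1$. Conditions (a) and (b), as well as the fact that
  the generators induce free actions, are countable conjunctions of first-order
  sentences. Transitivity of the actions and finiteness of supports can be
  expressed using countable disjunctions. So these structures are the models of
  a sentence of $L_{\omega_1, \omega}$. Each has cardinality $|I|$.

  Given $f \in C^3(I)$ with $\delta f = 1$, we obtain a model $M_f$ by taking
  $P_s$ to be a copy of $G_s$ and setting
  \[
    \textstyle
    \partial_t((x_s)_{s \in [t]^2})(u) = f_t(u) + \sum_{s \in [t]^2} x_s(u).
  \]
  Here (b) holds because each pair in $u$ lies in exactly two triples in $u$.
  Conversely, given any model, choose points $x_s \in P_s$ and set $f_t =
  \partial_t((x_s)_{s \in [t]^2})$. Then $\delta f = 1$ by (b), and the model is
  isomorphic to $M_f$ by (a). The claim about cardinalities therefore follows
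  from Proposition \ref{example:existence}.

  Two models of the same cardinality $\kappa \le \aleph_1$ are isomorphic to
  $M_f$ and $M_{f'}$ for some $f, f' \in C^3(\kappa)$. As $\delta(f + f') = 0$,
  Proposition \ref{example:uniqueness} yields $g \in C^2(\kappa)$ with $\delta g
  = f + f'$. The map that fixes $\kappa$ and translates each $P_s$ by $g_s$ is
  then an isomorphism from $M_f$ to $M_{f'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:example}]
  The sentence of Theorem \ref{example:sentence} is $\aleph_0$-categorical,
  hence complete, so a definitional expansion turns its models into an atomic
  class with the same number of models in each cardinality. This class is ranked
  by \cite[Theorem 2.5]{BLS:rank}. To see that it is $\omega$-stable, force the
  continuum hypothesis without adding reals. The proof of Theorem
  \ref{example:sentence} applies in the extension, so the class is
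  $\omega$-stable there by \cite[Theorem 18.16]{Baldwin}. Types over a countable
  model, and countable sets of such types, are coded by reals, so the class is
  $\omega$-stable in the ground model.
\end{proof}

\section{Further remarks} \label{remarks}

The definition of the rank plays no role in
\S\S\ref{free}--\ref{excellence}. Theorems \ref{intro:continuum} and
\ref{intro:morley} hold, with the same proofs, whenever the countable model
carries an automorphism-invariant $\N$-valued function $\rk(d/a)$ on pairs of
finite sets that is not identically zero, vanishes when $d \subseteq a$, and
satisfies (R2)--(R4). By Theorem \ref{intro:example}, the existence of such a
function does not follow from $\omega$-stability and $\aleph_1$-categoricity.

These two hypotheses are used in \S\ref{stationary} only to prove Propositions
\ref{stationary:dense} and \ref{stationary:model}. So every finitely ranked
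$\omega$-stable class satisfying the conclusion of Proposition
\ref{stationary:model} is excellent, whether or not it is categorical.

Finally, the bound $\aleph_2$ in Theorem \ref{intro:example} is optimal among
$\aleph_1$-categorical classes, by \cite{Shelah48}. Our arguments do not decide
whether a class that is merely ranked can have a model of cardinality $\aleph_1$
but none of cardinality $\aleph_2$.

\end{document}
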